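\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Fil}{\mathcal{I}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\FKM}{\mathrm{FKM}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[The Fu--Kane--Mele invariant of fractional insulators]{The Fu--Kane--Mele invariant of fractional insulators:\\ Flux quanta, square roots, and protected edges}
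\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Fu--Kane--Mele invariant of $2$-dimensional interacting insulators with charge conservation and fermionic time-reversal symmetry, without assuming short-range entanglement. The construction covers fractional topological insulators, in which a flux quantum creates an anyon. If $n$ flux quanta create none, their insertion is implemented by a unitary $W$, and the invariant is the sign in $TWT^{-1}=\pm W^{-1}$. We prove that such an $n$ exists for every periodic gapped ground state of a finite-range Hamiltonian which obeys an area law.

The sign is constant on symmetric phases and is the usual invariant for band insulators. For two time-reversed Hall layers of conductance $\pm\sigma$ it equals $(-1)^{n\sigma}$. When it is $-1$, no edge can be both gapped and symmetric. This establishes for lattice Hamiltonians the edge protection predicted by Levin and Stern.
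\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fu--Kane--Mele invariant $\FKM\in\Z_2$ separates the two kinds of time-reversal symmetric band insulators in the plane \cite{KM,FK}. Considerable effort has gone into freeing it from the Pfaffian by which it was first computed. It can be expressed through the Berry connection and curvature of the Fermi projector $P$, or through a Wess--Zumino amplitude \cite{CDFGT},
\begin{equation}\label{eq:WZ}
(-1)^{\FKM}=\sqrt{\exp\left(\iu S_{\mathrm{WZ}}[\mathbf 1-2P]\right)},
\end{equation}
and Monaco and Tauber \cite{MT} connected the two descriptions directly. In both, an object that makes sense for every insulator acquires a distinguished square root because of time reversal. Both also require a Bloch bundle, which is lost when the electrons interact.

A many-body invariant was constructed by Bachmann, Bols and Rahnama \cite{BBR}, see also \cite{MS}. Following \cite{RVL,QZ}, it asks whether a $\pi$-flux binds a Kramers pair. It is defined for states which are stably short-range entangled, that is, obtained from a product state by a finite-time evolution after adding ancillas. A spectral gap does not imply this property. The basic expected counterexample consists of a fractional quantum Hall state for spin up and its time reverse for spin down \cite{BZ}. Levin and Stern \cite{LS09} argued, by flux insertion and edge field theory, that the edge of this \emph{fractional topological insulator} is protected precisely when
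\begin{equation}\label{eq:LS}
\sigma/e^*\quad\text{is odd}.
\end{equation}
Here $\sigma$ is the Hall conductance of one layer and $e^*$ is the smallest charge of an excitation. They later treated general abelian Chern--Simons theories \cite{LS12}.

To our knowledge, no invariant of lattice ground states accounting for \eqref{eq:LS} has been constructed. There are two obstacles. First, the fluxes $\pi$ and $-\pi$ now differ by an anyon, so time reversal does not act in the sector of a $\pi$-flux. Second, it is not clear that \emph{any} number of flux quanta is free of anyons. In the quantum Hall literature, finiteness properties of this kind enter as hypotheses on the degeneracy on a torus \cite{BBDF} or on the anyon content \cite{KS20,BCFO,Frac}.

The aim of this paper is to overcome both obstacles. Let $n$ be the least number of flux quanta whose insertion along a half-line is implemented by a unitary $W$ in the ground state representation. This number plays the role of $1/e^*$. If $T$ implements time reversal, our invariant $\nu=\pm1$ is defined by
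\begin{equation}\label{eq:main}
TWT^{-1}=\nu\,W^{-1}.
\end{equation}
In the spirit of \eqref{eq:WZ}, it is the obstruction to a time-reversal symmetric square root of $W$. We prove that $n$ and $\nu$ are invariants of symmetric phases and that $\nu$ extends $(-1)^{\FKM}$ (Theorem~\ref{thm:index}). We show that $n$ is finite for periodic states with an area law (Theorem~\ref{thm:finite}), that $\nu$ reproduces \eqref{eq:LS} (Theorem~\ref{thm:LS}), and that $\nu=-1$ forbids gapped symmetric edges (Theorem~\ref{thm:edge}). We assume no superselection theory, edge theory or local topological order. The area law is used only in Theorem~\ref{thm:finite}.

Section~\ref{sec:def} contains the definitions and the statements. Section~\ref{sec:hom} studies how the sign in \eqref{eq:main} behaves under deformations. Section~\ref{sec:dec} bounds the mutual information of regions touching at finitely many points, independently of their size. The main results are proved in Section~\ref{sec:proofs}, and open questions are discussed in Section~\ref{sec:concl}. The Appendix lists the standard facts (L1)--(L5) on locality and (E1)--(E4) on entropy that we use.

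\section{Definitions and main results}\label{sec:def}

Each site $x\in\Z^2$ carries a copy of a finite-dimensional Hilbert space with a charge operator $Q_x$ of integer spectrum, and is graded by $(-1)^{Q_x}$. For electrons this is a Fock space with its number operator. The observable algebra $\Alg$ is the graded tensor product over all sites, and $\Alg_X$ is the subalgebra of a region $X$. We write $Q_X=\sum_{x\in X}Q_x$, $\rho_\phi$ for the gauge transformations and $\theta=\rho_\pi$ for the parity. \emph{Time reversal} is an antilinear automorphism $\tau$, acting in the same way on each site, with
\[ \tau(Q_x)=Q_x,\qquad \tau^2=\theta. \]
Distances and balls $B(x,r)$ refer to the maximum norm.

\subsection{Interactions, insulators, dressed charges}

An element of $\Alg$ is \emph{almost local} if its distance from $\Alg_{B(0,r)}$ is $O(r^{-\infty})$. An \emph{interaction} is a bounded family $F=(F_x)$ of even self-adjoint elements such that $F_x$ is within $O(r^{-\infty})$ of $\Alg_{B(x,r)}$, uniformly in $x$. It defines the derivation $\delta_F=\iu\sum_x[F_x,\cdot\,]$. We say that $F$
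\begin{itemize}
\item is \emph{confined} to a set $\Sigma$ if $\|F_x\|=O(\dist(x,\Sigma)^{-\infty})$;
\item is \emph{summable} if it is confined to a point;
\item \emph{preserves} a state $\omega$ if $\omega\circ\delta_F=0$.
\end{itemize}
We write $F^-$ and $F^+$ for the terms with $x_1<0$ and $x_1\ge0$. Automorphisms and filters act on interactions term by term.

\begin{definition}[Gapped states and insulators]
A \emph{gapped state} is a gauge-invariant pure state $\omega$ which is a ground state of an interaction $H=(h_x)$ with gauge-invariant terms, and whose GNS Hamiltonian, also denoted $H$, satisfies
\[ H\Omega=0,\qquad H\ge\Delta\,(\mathbf 1-|\Omega\rangle\langle\Omega|),\qquad\Delta>0. \]
It is an \emph{insulator} if moreover $\tau(h_x)=h_x$ and $\omega\circ\tau=\overline\omega$. It is \emph{periodic} if $\omega$ and $H$ are invariant under $\Z^2$. It obeys the \emph{area law} if the entropy of every finite region satisfies $S(X)\le C_0|\partial X|$, where $\partial X$ is the set of lattice edges leaving $X$.
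\end{definition}

We identify $\Alg$ with its irreducible image on the GNS space $\Hi$. There $\rho_\phi$ is implemented by $\eu^{\iu\phi Q}$ with $Q\Omega=0$. For an insulator, $TA\Omega=\tau(A)\Omega$ defines an antiunitary with $TQT^{-1}=Q$ and $T^2=\Gamma:=\eu^{\iu\pi Q}$.

Fix a real odd function $w(t)=O(|t|^{-\infty})$ with $\int w(t)\eu^{\iu tE}\di t=1/(\iu E)$ for $|E|\ge\Delta$, and put $\Fil(A)=\int w(t)\,\eu^{\iu tH}A\eu^{-\iu tH}\di t$. For almost local $A$,
\begin{equation}\label{eq:filter}
\big(A-\Fil(\iu[H,A])\big)\Omega=\omega(A)\Omega .
\end{equation}
In particular, as in \cite{Kit,KS20}, the terms $\tilde h_x=h_x-\Fil(\iu[H,h_x])-\omega(h_x)$ annihilate $\Omega$. They define the same derivation as $H$, because $\Fil(\iu[h_y,h_x])$ is antisymmetric in $x,y$.

Let $U=\{x_2\ge0\}$, let $\ell=\{x_2=0\}$, and let $\ell_\pm=\ell\cap\{\pm x_1\ge0\}$.

\begin{definition}[Dressing]
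A \emph{dressing} of $\omega$ is an interaction $K$ confined to $\ell$, with gauge-invariant terms, such that $Q_U-K$ preserves $\omega$. For an insulator we also require $\tau(K_x)=K_x$.
\end{definition}

By \eqref{eq:filter}, $K_x=\Fil(\iu[h_x,Q_U])$ is a dressing, which we call \emph{canonical}. The same formula defines $K_X$ for any region $X$ in place of $U$. With $V$ a right half-plane, the \emph{Hall conductance} in units of $e^2/h$ is
\[ \sigma=2\pi\,\omega(\iu[K,K_V]). \]
It does not depend on the position of $V$ \cite{KS20,BCFO}.

\subsection{Flux quanta and their square roots}

Let $g_\phi$ and $\bar g_\phi$ be the one-parameter groups generated by $Q_U-K^-$ and by $Q_U-K$. Put $g=g_{2\pi}$ and $\bar g=\bar g_{2\pi}$. The automorphism $g$ inserts one flux quantum at the origin, while $\bar g$ leaves $\omega$ invariant. The flow of $Q_U$ is trivial at $\phi=2\pi$. Hence, by (L2),
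\begin{equation}\label{eq:two}
g^k\text{ is generated near }\ell_-,\qquad \bar g^{-k}g^k\text{ is generated near }\ell_+,
\end{equation}
where ``generated near'' means generated by a time-dependent interaction confined to that set.

\begin{definition}[Flux period]
An integer $k$ is a \emph{period} of $\omega$ if $\omega\circ g^k$ is unitarily equivalent to $\omega$. Equivalently, $g^k=W(\cdot)W^{-1}$ for a unitary $W$ on $\Hi$. The periods form a group. Its positive generator is the \emph{flux period} $n(\omega)$, with $n(\omega)=\infty$ if the group is $\{0\}$.
\end{definition}

Call an automorphism $\gamma$ \emph{reversible} if it commutes with all $\rho_\phi$ and $\tau\gamma\tau^{-1}=\gamma^{-1}$. Since $\tau$ is antilinear and fixes $Q_U-K^-$, the $g_\phi$ of an insulator are reversible.

\begin{lemma}\label{lem:sign}
Let $\omega$ be an insulator and let $\gamma$ be reversible and implemented by $W$. Then $W$ commutes with $Q$, and
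\[ TWT^{-1}=\sgn(\gamma)\,W^{-1} \]
with a sign independent of the phase of $W$. Moreover:
\begin{enumerate}
\item $\sgn(\gamma^j)=\sgn(\gamma)^j$.
\item The sign is constant along strongly continuous paths of such unitaries.
\item If $b\in\Alg$, $\|b\|\le1$, and $\|bW\Omega-\lambda\Omega\|\le\epsilon\le1$ for a phase $\lambda$, then
\begin{equation}\label{eq:formula}
\big|\omega\big(b\,\tau\gamma^{-1}(b)\big)-\sgn(\gamma)\big|\le3\sqrt\epsilon .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By irreducibility, $[Q,W]=mW$ for an integer $m$, and $TWT^{-1}=cW^{-1}$ for a phase $c$. Antilinearity makes $c$ independent of the phase of $W$. The two sides of the last identity have charges $m$ and $-m$, so $m=0$. Conjugating again with $T$ gives $W=\Gamma W\Gamma=\bar c^{\,2}W$, so $c=\pm1$. Part (1) is clear, and (2) follows from $c=\langle W^{-1}\Omega,TW\Omega\rangle$.

In (3), the hypothesis gives $\|b^*\Omega-\bar\lambda W\Omega\|\le\sqrt{2\epsilon}$. Applying $TW^{-1}$ to it gives $\|\tau\gamma^{-1}(b)\Omega-\bar\lambda cW\Omega\|\le\epsilon$. Take the scalar product of these two vectors.
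\end{proof}

\begin{definition}[Fu--Kane--Mele invariant]
For a period $k$ of an insulator we put $c_\omega(k)=\sgn(g^k)$. If $n=n(\omega)<\infty$, the \emph{invariant} is $\nu(\omega)=c_\omega(n)$. Thus $c_\omega(k)=\nu(\omega)^{k/n}$.
\end{definition}

\begin{remark}[Square roots and Kramers pairs]\label{rmk:kramers}
If $\nu=1$, the spectral projections of $W$ commute with $T$, so $W$ has a unitary square root $V$ with $TVT^{-1}=V^{-1}$. If $\nu=-1$, no such root exists.

The state $\omega\circ g_{\pi n}$, with \emph{half} of the flux, is represented by $\Omega$ in the representation $A\mapsto g_{\pi n}(A)$. There $\tau$ is implemented by $TW^{-1}$, and $(TW^{-1})^2\Omega=\nu\,\Omega$. So $\nu=-1$ exactly when the flux $n\pi$ binds a Kramers pair. This is the picture behind \cite{LS09}.
\end{remark}

\subsection{Main results}

A \emph{symmetric evolution} is an automorphism generated in finite time by interactions $F(t)$ with gauge-invariant terms and $\tau(F_x(t))=-F_x(t)$. As in \cite{BBR}, symmetric phases are defined by such evolutions and by stacking with symmetric product states. A symmetric product state has the dressing $K=0$, hence $n=1$ and $\nu=1$.

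\begin{theorem}[The invariant]\label{thm:index}
The periods of an insulator and the signs $c_\omega(k)$ do not depend on the dressing.
\begin{enumerate}
\item They are the same for $\omega$ and $\omega\circ\alpha$ if $\alpha$ is a symmetric evolution.
\item The periods of a stack $\omega\otimes\omega'$ are the common periods, and $c_{\omega\otimes\omega'}(k)=c_\omega(k)c_{\omega'}(k)$.
\item For a symmetric stably short-range entangled state of electrons, $n=1$ and $\nu$ is the index of \cite{BBR}. In particular $\nu=(-1)^{\FKM}$ for periodic band insulators.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finiteness of the flux period]\label{thm:finite}
Let $\omega$ be a periodic gapped state of a finite-range interaction which obeys the area law. Then $n(\omega)<\infty$. Consequently every insulator of this kind has an invariant $\nu(\omega)$.
\end{theorem}

Given a gapped state $\omega_\uparrow$ on an algebra $\Alg_\uparrow$, let $\omega_\downarrow$ be its conjugate on the conjugate algebra $\Alg_\downarrow$. Time reversal acts on the graded product by $\tau(A\otimes\mathbf 1)=\mathbf 1\otimes\bar A$ and $\tau(\mathbf 1\otimes\bar A)=\theta(A)\otimes\mathbf 1$. We call the insulator $\omega_\uparrow\otimes\omega_\downarrow$ the \emph{double} of $\omega_\uparrow$.

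\begin{theorem}[Levin--Stern formula]\label{thm:LS}
Let $\omega_\uparrow$ be a gapped state with Hall conductance $\sigma$ and finite flux period $n$. Then $n\sigma\in\Z$, and the double of $\omega_\uparrow$ has flux period $n$ and invariant
\[ \nu=(-1)^{n\sigma}. \]
\end{theorem}

Let $\omega_1,\omega_2$ be periodic insulators with interactions $H_1,H_2$. A \emph{gapped symmetric interface} between them is an insulator $\omega$ with the following two properties:
\begin{itemize}
\item its interaction has the terms of $H_1$ for $x_1<-R$ and those of $H_2$ for $x_1>R$, for some $R$;
\item seen from the points $(-L,0)$ and $(L,0)$, the state $\omega$ converges weakly to $\omega_1$ and $\omega_2$, respectively, as $L\to\infty$.
\end{itemize}
In the strip $|x_1|\le R$ the interaction may be arbitrarily strong and need not be periodic. An \emph{edge} is an interface with a product state, such as the empty lattice.

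\begin{theorem}[Protected interfaces]\label{thm:edge}
If two periodic insulators have a gapped symmetric interface, then $c_{\omega_1}(k)=c_{\omega_2}(k)$ for every common period $k$. In particular, an insulator with $\nu=-1$ has no gapped symmetric edge.
\end{theorem}

Thus, when $\nu=-1$, a pure ground state of a symmetric edge Hamiltonian with the prescribed bulk is gapless or breaks the symmetry. Together the theorems give the protection predicted in \eqref{eq:LS}.

\begin{corollary}\label{cor:LS}
Let $\omega_\uparrow$ satisfy the hypotheses of Theorem~\ref{thm:finite}. Then $n\sigma$ is an integer. If it is odd, no periodic insulator in the phase of the double of $\omega_\uparrow$ has a gapped symmetric edge, whether or not it conserves spin.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:finite} and~\ref{thm:LS} the double has $\nu=-1$. By Theorem~\ref{thm:index} so does every insulator in its phase. Apply Theorem~\ref{thm:edge}.
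\end{proof}

\subsection{Examples}

Every flux period occurs, as a finite-dimensional variant of the models of \cite{LBKS} shows. Fix $p\ge2$. Put a variable $a\in\{0,\dots,p-1\}$ on each oriented link and a variable $N_s\in\{-1,0,1\}$ on each vertex. Let $Q_s=2N_s$, and let $\tau$ be complex conjugation.

Impose by projectors the constraints $pN_s=\dv a(s)$. Where they hold, let $B_f$ add $1$ modulo $p$ around the face $f$ and adjust the $N_s$ at its corners. This conserves the charge. Imposing also $B_f=1$ gives a commuting-projector Hamiltonian, which on the constrained subspace is the $\Z_p$ toric code. Its frustration-free state is a periodic insulator with an area law.

Since $N_s-\dv a(s)/p$ annihilates $\Omega$, a dressing is given by $2/p$ times the signed sum of $a$ over the links leaving $U$. So $g$ is conjugation by a product of phases $\eu^{\mp4\pi\iu a/p}$ along a half-line. If $p$ divides $2k$, then $g^k$ is the identity. Otherwise it changes the value of arbitrarily large loop operators, and $k$ is not a period. Hence $n=p/\gcd(p,2)$ and $\nu=1$.

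Stacking this state with the Kane--Mele insulator gives the same $n$ and $\nu=(-1)^n$. For odd $n>1$ we obtain anyonic insulators with protected edges. More generally, Theorem~\ref{thm:edge} shows that the Kane--Mele insulator can have a gapped symmetric interface with a periodic insulator $\omega$ of finite flux period only if $\nu(\omega)=(-1)^{n(\omega)}$.

\section{Homotopy invariance of the sign}\label{sec:hom}

In this Section $\omega$ is an insulator. The statements that do not involve signs hold, with the same proofs, for every gapped state.

\subsection{Independence of the dressing}

The first lemma says that cutting an invisible string leaves only a local defect. It is an instance of the exactness results of \cite{KS22}.

\begin{lemma}\label{lem:string}
Let $F$ be confined to $\ell$ and preserve $\omega$. There is an almost local self-adjoint element $a(F)$, depending linearly and continuously on $F$, such that $F^--a(F)$ preserves $\omega$.
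\end{lemma}

\begin{proof}
By \eqref{eq:filter}, $F^-$ differs from $\sum_{x_1<0}\sum_y\Fil(\iu[\tilde h_y,F_x])$ by an interaction preserving $\omega$. As a derivation, this double sum equals
\[ -\sum_{y_1<0}\Fil\big(\delta_F(\tilde h_y)\big)+a(F),\qquad
a(F)=\Big(\sum_{x_1<0\le y_1}-\sum_{y_1<0\le x_1}\Big)\Fil(\iu[\tilde h_y,F_x]). \]
The sums in $a(F)$ converge absolutely because $F$ is confined to $\ell$. For almost local $A$,
\[ \omega(A\,\delta_F(\tilde h_y))=\omega(\delta_F(A\tilde h_y))-\omega(\delta_F(A)\tilde h_y)=0 . \]
So $\delta_F(\tilde h_y)$ annihilates $\Omega$, and then so does its filtered version.
\end{proof}

\begin{proposition}\label{prop:dress}
The periods and their signs do not depend on the dressing.
\end{proposition}

\begin{proof}
Given dressings $K_0,K_1$, let $g_{s,\phi}$ and $\bar g_{s,\phi}$ belong to the dressing $(1-s)K_0+sK_1$. Put $\gamma_s=g_{s,2\pi k}$ and $F=K_0-K_1$. By Duhamel's formula,
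\[ \partial_s\gamma_s=\delta_{A_s}\circ\gamma_s,\qquad A_s=\int_0^{2\pi k}g_{s,\phi}(F^-)\,\di\phi . \]
The interaction $\bar A_s=\int_0^{2\pi k}\bar g_{s,\phi}(F)\,\di\phi$ is confined to $\ell$. It preserves $\omega$, since $F$ and $\bar g_{s,\phi}$ do. The difference $A_s-\bar A_s^-$ is summable by (L2) and (L3).

By Lemma~\ref{lem:string}, $A_s$ is the sum of an interaction preserving $\omega$ and an almost local element, both continuous in $s$. The flow of the former leaves $\omega$ invariant, and the latter perturbs it by inner automorphisms. Hence $\gamma_s\gamma_0^{-1}$ is implemented by a strongly continuous family of unitaries. So $\gamma_1$ is implemented if and only if $\gamma_0$ is. The signs agree by Lemma~\ref{lem:sign}(2).
\end{proof}

\subsection{Symmetric evolutions}

\begin{proposition}\label{prop:evol}
If $\alpha$ is a symmetric evolution, then $\omega'=\omega\circ\alpha$ has the same periods and signs as $\omega$.
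\end{proposition}

\begin{proof}
The state $\omega'$ is an insulator for $\alpha^{-1}(H)$. Let $K'$ be a dressing of $\omega'$, with flux insertion $g'$. Since $\alpha$ commutes with $\tau$ and $\rho_\phi$, it suffices to compare $\alpha g'^k\alpha^{-1}$ with $g^k$ in the representation of $\omega$.

Let $\alpha=\alpha_1$, with $\alpha_t$ generated by $F(t)$. Then $\alpha(Q_U)=Q_U+J$ as derivations, where $J_x=\int_0^1\alpha_t(\iu[F_x(t),Q_U])\,\di t$. The terms of $J$ are invariant under $\rho_\phi$ and $\tau$, and $J$ is confined to $\ell$. Therefore $K=\alpha(K')-J$ is a dressing of $\omega$, and we use it to define $g$. The automorphism $\alpha g'^k\alpha^{-1}$ is the flow at time $2\pi k$ of
\[ \alpha(Q_U-K'^-)=Q_U-K^-+J^+ . \]

Let $\beta_t$ be generated by $F^+(t)$. By (L2) and (L3), the right-hand side equals $\beta_1(Q_U-K^-)+a$ for a symmetric almost local element $a$. We now join $g^k$ to $\alpha g'^k\alpha^{-1}$ by two paths of reversible automorphisms.

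The first path is $\beta_tg^k\beta_t^{-1}$, $0\le t\le1$. By \eqref{eq:two} and (L3), $g^k(F^+)-F^+$ is summable. So this path differs from $g^k$ by inner automorphisms with norm-continuous unitaries. The second path is the flow at time $2\pi k$ of $\beta_1(Q_U-K^-)+sa$, $0\le s\le1$. It differs from its initial point in the same way. Lemma~\ref{lem:sign}(2) concludes the proof.
\end{proof}

\subsection{The energy of a flux string}

Let $J\subset\Z$ be a finite or half-infinite interval, and let $K^J$ consist of the terms of $K$ with $x_1\in J$. Let $\gamma$ be the flow of $Q_U-K^J$ at time $2\pi k$. Define
\begin{equation}\label{eq:B}
B_x=\begin{cases}\gamma\bar g^{-k}(\tilde h_x)-\tilde h_x,&x_1\in J,\\ \gamma(\tilde h_x)-\tilde h_x,&x_1\notin J.\end{cases}
\end{equation}
By (L2), $\gamma$ is generated near $J\times\{0\}$, and $\gamma\bar g^{-k}$ near the rest of $\ell$. By (L3), $(B_x)$ is therefore confined to the endpoints of $J\times\{0\}$. So $B=\sum_xB_x$ is almost local, self-adjoint and gauge invariant.

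\begin{lemma}\label{lem:end}
Suppose that $\gamma$ is implemented by $W$, and put $\chi=W\Omega$. Then $\chi$ lies in the domain of $H$ and $(H+B)\chi=0$. For every $\epsilon>0$ there is an even almost local $b$ with
\begin{equation}\label{eq:b}
\|b\|\le1,\qquad\|b\chi-\Omega\|\le\epsilon,\qquad\|Hb\chi\|\le\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Both $\tilde h_x$ and $\bar g^{-k}(\tilde h_x)$ annihilate $\Omega$, and $\gamma(A)\chi=WA\Omega$. Hence $\tilde h_x\chi=-B_x\chi$. For almost local $A$ we have $HA\Omega=\sum_x\tilde h_xA\Omega$, so
\[ \langle HA\Omega,\chi\rangle=-\langle A\Omega,B\chi\rangle . \]
The vectors $A\Omega$ form a core for $H$, since they are dense and invariant under $\eu^{\iu tH}$. This proves the first claim.

By Kaplansky's density theorem there is a local contraction $b_0$ with $\|b_0\chi-\Omega\|\le\epsilon$. Since $Q\chi=0$, we may average $b_0$ over the gauge group. The unitary $u_t=\eu^{\iu tH}\eu^{-\iu t(H+B)}$ is even and almost local, and $u_t\chi=\eu^{\iu tH}\chi$. Take a smooth compactly supported probability density $f$ with $\|f'\|_{L^1}\le\epsilon$, and set
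\[ b=\int f(t)\,\eu^{\iu tH}b_0\eu^{-\iu tH}u_t\,\di t . \]
Then $b\chi=\int f(t)\eu^{\iu tH}b_0\chi\,\di t$, which gives \eqref{eq:b}.
\end{proof}

\section{Decoupling at point contacts}\label{sec:dec}

Throughout this Section $\omega$ satisfies the hypotheses of Theorem~\ref{thm:finite}. All regions are finite, and juxtaposition denotes disjoint union. We write $S(X|Y)$, $I(X:Y)$ and $I(X:Y|Z)$ for conditional entropy, mutual information and conditional mutual information. Unspecified positive constants $C,c$ depend only on $\omega$ and $H$. Our goal is the following bound.

\begin{theorem}[Decoupling at point contacts]\label{thm:dec}
For all $p\ge1$ and $0<c_0\le1$ there is a constant $C_*$ with the following property. Let $P\subset\Z^2$ have $p$ points and put $d=\dist(\cdot,P)$. If $X,Y$ are disjoint finite sets with
\[ |x-y|\ge c_0\max\{d(x),d(y)\}\qquad\text{for all }x\in X,\ y\in Y, \]
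then $I(X:Y)\le C_*$.
\end{theorem}

The closest earlier estimate is in \cite{OAI2}. It concerns unique ground states of spin systems on an $L\times L$ square, and regions whose separation stays above a multiple of $\log L$. Its proof alternates between adding cells and Gaussian filtering, and so does ours. However, \cite{OAI2} starts from the finite-volume collar estimates of \cite{OAI1}. We derive the necessary input from the area law, in infinite volume and for fermions, and we let the separation shrink to a constant.

\subsection{Two consequences of the gap}

The first step of the next proof is the concentration of the entanglement spectrum, see \cite{AHS,OAI1}.

\begin{lemma}\label{lem:far}
There are constants $A_0\in\mathbb N$ and $C$ such that $I(X:Y)\le C$ whenever $X$ is a square of side $r$ and $\dist(X,Y)\ge A_0r$.
\end{lemma}

\begin{proof}
Factorize $\Hi$ as the Hilbert space of $X$ times a multiplicity space. Write $\Omega=\sum_i\sqrt{p_i}\,|i\rangle|i'\rangle$, with $p_i>0$ and each $|i\rangle$ of definite parity. For $0<t\le1/4$ put
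\[ f_i=p_i^{-t/2},\qquad F=\sum_if_i|i\rangle\langle i|,\qquad Z(t)=\sum_ip_i^{1-t}. \]
The gap gives
\[ \Delta\big(Z(t)-Z(t/2)^2\big)\le\langle F\Omega,HF\Omega\rangle=\tfrac12\,\omega([F,[H,F]]). \]
Terms of $H$ outside $X$ commute with $F$. Terms inside $X$ contribute nothing, because $F$ commutes with the density matrix of $X$. The remaining terms are a sum of $O(r)$ products $a\otimes b$ of bounded norm. (For a product of two odd operators, insert the parity of $X$ in both factors.) Each product contributes at most
\[ \sum_{i,j}\sqrt{p_ip_j}\,(f_i-f_j)^2\,|a_{ij}b_{i'j'}| . \]
If $p_j=p_i\eu^{-\delta}$ with $\delta\ge0$, then
\[ \sqrt{p_ip_j}(f_i-f_j)^2=p_i^{1-t}\eu^{-\delta/2}(\eu^{t\delta/2}-1)^2\le Ct^2p_i^{1-t}. \]
Row and column sums of $|a_{ij}b_{i'j'}|$ are at most $\|a\|\|b\|$. Hence $Z(t)-Z(t/2)^2\le Crt^2Z(t)$.

For $t\le c/\sqrt r$ this gives $\log Z(t)\le2\log Z(t/2)+Crt^2$. Iterating yields $\log Z(t)\le tS(X)+Crt^2$. Let $\Pi$ project onto the $|i\rangle$ with $p_i\ge\eu^{-S(X)-r}$. By Markov's inequality, $\omega(\mathbf 1-\Pi)\le C\eu^{-c\sqrt r}$. By the area law, $\Pi$ has rank at most $\eu^{Cr}$.

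Let $O\in\Alg_{XY}$ be an even contraction. Then $\Pi O\Pi$ is a sum of at most $\eu^{2Cr}$ products $|i\rangle\langle j|\,O_{ij}$, with homogeneous contractions $O_{ij}\in\Alg_Y$. Apply exponential clustering (L5) to each product. For $A_0$ large enough,
\[ \|\omega_{XY}-\omega_X\otimes\omega_Y\|\le C\eu^{-c\sqrt r}. \]
Now (E2) gives $I(X:Y)\le Cr^2\eu^{-c\sqrt r/2}\le C$.
\end{proof}

\begin{lemma}\label{lem:amp}
There are $C,\mu,\kappa>0$ with the following property. Let $\dist(X,Y)$ exceed $1$ and the range of $H$. Let $Z\subset R=XY$, and suppose $\vartheta=\sum_{u\in Z}\eu^{-\mu\dist(u,R^c)}\le1/2$. Then
\[ \big\|(\omega_{XY}-\omega_X\otimes\omega_Y)|_{\Alg_Z}\big\|\le C\eu^{I(X:Y)/2}\,\vartheta^\kappa . \]
\end{lemma}

\begin{proof}
Take two copies of the plane, with ground state $\Omega'=\Omega\otimes\Omega$ and Hamiltonian $H'$, again of gap $\Delta$. Represent $\Alg_R$ by letting $X$ act in the first copy and $Y$ in the second. Then $\Omega'$ induces $\omega'=\omega_X\otimes\omega_Y$, and $H'$ has the same terms inside $R$ as $H$. By (E4) there is a contraction $V$ which intertwines the two representations of $\Alg_R$ and satisfies
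\[ \mathsf F:=\langle\Omega,V\Omega'\rangle\ge\eu^{-I(X:Y)/2}. \]

Let $O\in\Alg_Z$ be an even contraction. By (L5), its evolutions under $H$ and $H'$ are both within $C\eu^{v|t|}\vartheta$ of the same element of $\Alg_R$. So $V_t=\eu^{\iu tH}V\eu^{-\iu tH'}$ satisfies $\|V_tO-OV_t\|\le C\eu^{v|t|}\vartheta$.

Let $\widetilde V$ be the average of $V_t$ over a centered Gaussian of variance $s$. By the gaps,
\[ \|\widetilde V\Omega'-\mathsf F\Omega\|\le\eu^{-s\Delta^2/2},\qquad\|\widetilde V^*\Omega-\mathsf F\Omega'\|\le\eu^{-s\Delta^2/2}. \]
Evaluating $\widetilde VO-O\widetilde V$ between $\Omega$ and $\Omega'$, we find
\[ \mathsf F\,|\omega'(O)-\omega(O)|\le2\eu^{-s\Delta^2/2}+C\vartheta\,\eu^{sv^2/2}. \]
Choose $s=2\log(1/\vartheta)/(\Delta^2+v^2)$.
\end{proof}

\subsection{Locality of the entropy}

We next use the area law to find scales at which mutual information has saturated, a device familiar from one dimension \cite{Has}.

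\begin{lemma}\label{lem:half}
There is a function $\eta(u)\to0$, $u\to\infty$, with the following property. Let $\xi$ be one of the linear forms $\pm x_1$, $\pm x_2$, $\pm x_1\pm x_2$. Let $A$ lie in a square of side $r\ge u\ge1$, and let $\min_{A'}\xi-\max_A\xi\ge u$. Then
\[ I(A:A')\le\eta(u)\,r+C . \]
\end{lemma}

\begin{proof}
Let $e$ be a primitive lattice vector with $\xi(e)=0$. Cut a finite union of strips $\{\xi\in E\}$ to $N$ steps in the direction $e$. By subadditivity and periodicity, its entropy divided by $N$ converges as $N\to\infty$.

Let $i_a(u)$ be the resulting mutual information per step between $\{-a\le\xi\le0\}$ and $\{u\le\xi\le u+a\}$. It increases with $a$, and it is bounded by the area law. Its limit $i(u)$ as $a\to\infty$ is non-increasing in $u$. Hence $i(u)$ has a limit $i(\infty)$.

Translate so that $\xi\le0$ on $A$ and $\xi\ge u$ on $A'$. Put $u'=(2A_0+2)r$ and $q=(A_0+1)r$. Let $A_j=A+jqe$ for $0\le j<N$. For large $a$ consider
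\[ X=\{-a\le\xi\le0\},\qquad Z=\{u\le\xi<u'\},\qquad Y=\{u'\le\xi\le u'+a\}, \]
cut to $Nq+O(1)$ steps so that $A_j\subset X$ and $A'+jqe\subset ZY$. By (E1) and the chain rule,
\begin{align*}
I(X:ZY)-I(X:Y)&\ge I\Big(\bigcup_jA_j:Z\,\Big|\,Y\Big)\\
&=\sum_j\big[I(A_j:ZYA_{<j})-I(A_j:YA_{<j})\big]\ge N\big[I(A:A')-C\big].
\end{align*}
The last step uses Lemma~\ref{lem:far}, since $YA_{<j}$ is at distance at least $A_0r$ from the square containing $A_j$. Divide by $N$ and let $N\to\infty$, then $a\to\infty$. This gives
\[ I(A:A')\le q\,[i(u)-i(u')]+C\le(A_0+1)\,r\,[i(u)-i(\infty)]+C . \]
Take the maximum over the eight forms $\xi$.
\end{proof}

Tile the plane by square \emph{cells} of side $l$. For a cell $G$, let $\mathcal N$ be the union of the four cells sharing an edge with it.

\begin{proposition}\label{prop:cell}
There is a function $D(l)=o(l)$ with the following property. If $X$ is a union of cells, $G$ is a further cell, and $Y$ is disjoint from $X\cup G\cup\mathcal N$, then
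\[ I(XG:Y)\le I(X:Y)+D(l). \]
\end{proposition}

\begin{proof}
Let $f(a,b)$ be the entropy of a rectangle of width $a$ and height $b$. With $\mathcal N_1=\mathcal N\cap X$ and $\mathcal N_2=\mathcal N\setminus X$, (E1) gives
\[ I(XG:Y)-I(X:Y)=S(G|X)-S(G|XY)\le S(G|\mathcal N_1)+S(G|\mathcal N_2). \]
Use $S(G\mathcal N_i)\le S(G)+\sum_{G'\subset\mathcal N_i}S(G'|G)$, the sum being over cells, and $S(\mathcal N_1)+S(\mathcal N_2)\ge S(\mathcal N)$. The right-hand side is then at most
\begin{equation}\label{eq:D}
D(l):=2f(2l,l)+2f(l,2l)-2f(l,l)-S(\mathcal N).
\end{equation}
We estimate these terms, letting first $l\to\infty$ and then an auxiliary integer $u\to\infty$.

\emph{The neighbors.} Naming the four cells by their positions, we have
\[ 4f(l,l)-S(\mathcal N)=I(G_\uparrow G_\leftarrow:G_\downarrow G_\rightarrow)+I(G_\uparrow:G_\leftarrow)+I(G_\downarrow:G_\rightarrow). \]
In each term the two regions lie on opposite sides of a diagonal line and touch it only at corners of $G$. Removing $u\times u$ squares at those corners costs $O(u^2)$, and afterwards Lemma~\ref{lem:half} applies. Hence $S(\mathcal N)=4f(l,l)-o(l)$.

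\emph{A lower bound on $f$.} By (E1) and periodicity, $f$ is concave in each variable. The rates
\[ s_v(a)=\lim_{b\to\infty}\frac{f(a,b)}b,\qquad s_h(b)=\lim_{a\to\infty}\frac{f(a,b)}a \]
are concave, non-negative and bounded. So they increase to limits $\alpha_v$ and $\alpha_h$. By concavity,
\[ f(l,l)\ge f(u,l)+(l-u)s_h(l)\ge l\,s_v(u)+(l-u)s_h(l). \]
Thus $f(l,l)\ge(\alpha_v+\alpha_h)l-o(l)$.

\emph{An upper bound on $f$.} Let $a,b\in\{l,2l\}$. Place $N$ rectangles of size $a\times b$ in a row, separated by gaps of size $u\times b$. By Lemma~\ref{lem:half} and the chain rule, their union has entropy at least $N[f(a,b)-2l\eta(u)-C]$. By (E1), this entropy is at most that of the whole row plus that of the gaps. Letting $N\to\infty$,
\[ f(a,b)\le(a+u)\alpha_h+f(u,b)+2l\eta(u)+C . \]
Since $f(u,b)/b\to s_v(u)\le\alpha_v$, we get $f(a,b)\le a\alpha_h+b\alpha_v+o(l)$.

Insert the three estimates in \eqref{eq:D}. The terms linear in $l$ cancel.
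\end{proof}

\subsection{Descent through the scales}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Constants may now depend also on $p$ and $c_0$. Put $\epsilon=c_0/16$. For $r$ a power of $4$, define
\begin{gather*}
m_r(z)=\epsilon\sqrt{r\max\{d(z),r\}},\\
X_r=\bigcup_{x\in X,\ d(x)\ge r}B(x,m_r(x)),\qquad Y_r=\bigcup_{y\in Y}B(y,m_r(y)).
\end{gather*}
We have $m_r\ge\epsilon r$ and $m_{r/4}\le m_r/2$.

Suppose $x\in X$, $d(x)\ge r/4$ and $y\in Y$. Then $m_r(x)$ and $m_r(y)$ are at most $4\epsilon\max\{d(x),d(y)\}$. Therefore
\begin{equation}\label{eq:sep}
\dist\big(B(x,m_r(x)),B(y,m_r(y))\big)\ge2\epsilon r .
\end{equation}
There is also $c_1>0$ such that, for large $r$,
\begin{equation}\label{eq:sum}
\sum_{z\in\Z^2}|B(z,m_r(z))|\,\eu^{-\mu m_r(z)/4}\le\eu^{-c_1r}.
\end{equation}
We claim that there is $r_*$, independent of $X,Y,P$, such that
\begin{equation}\label{eq:ind}
\|\omega_{X_rY_r}-\omega_{X_r}\otimes\omega_{Y_r}\|\le\eu^{-\kappa c_1r}\qquad\text{for }r\ge r_* .
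\end{equation}
For very large $r$ the set $X_r$ is empty and \eqref{eq:ind} holds. Assume it at the scales $r,4r,16r,\dots$, where $r$ is large. We prove it at the scale $r/4$ in three steps.

\emph{Mutual information at scale $r$.} For $s=r,4r,\dots$, let $U_s$ be the union of the balls $B(x,m_r(x))$ with $x\in X$ and $d(x)\ge s$. Then $U_r=X_r$, $U_s\subset X_s$, $Y_r\subset Y_s$, and $|U_s\setminus U_{4s}|\le Cs^2$. Apply (E2) to $S(X_r|Y_r)$ in the true state and in the product state:
\begin{equation}\label{eq:I1}
I(X_r:Y_r)\le C\sum_{s\ge r}s^2\eu^{-\kappa c_1s/2}\le1 .
\end{equation}

\emph{Adding cells.} Use cells of side $l=\lfloor\epsilon r/4\rfloor$. Let $X'$ be the union of the cells which meet a ball $B(x,\frac34m_r(x))$ with $x\in X$ and $d(x)\ge r/4$. Such a cell lies in $B(x,m_r(x))$. So the cells arising from points with $d(x)\ge r$ lie in $X_r$.

The other cells lie within $2r$ of $P$, so their number is bounded. By \eqref{eq:sep}, neither they nor their neighbors meet $Y_r$. Add them one at a time. Proposition~\ref{prop:cell} and \eqref{eq:I1} give
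\[ I(X':Y_r)\le1+CD(l)=o(r). \]

\emph{Filtering.} Apply Lemma~\ref{lem:amp} to $R=X'Y_r$ and $Z=X_{r/4}Y_{r/4}$. Every point of $Z$ lies in a ball $B(z,m_r(z)/2)$ for which $B(z,\frac34m_r(z))\subset R$. By \eqref{eq:sum}, $\vartheta\le\eu^{-c_1r}$. The norm in \eqref{eq:ind} at the scale $r/4$ is thus at most $C\eu^{o(r)-\kappa c_1r}$. For large $r$ this is below $\eu^{-\kappa c_1r/4}$.

All thresholds on $r$ were independent of $X,Y,P$, so \eqref{eq:ind} holds with a uniform $r_*$. We take $r_*$ large enough for \eqref{eq:I1}. Then $I(X\cap\{d\ge r_*\}:Y)\le1$. The remaining $O(r_*^2)$ sites of $X$ add at most $Cr_*^2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The invariant}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Independence of the dressing and part (1) are Propositions~\ref{prop:dress} and~\ref{prop:evol}.

For (2), use the sum of two dressings, so that the flux insertion is $g\otimes g'$. The representation of the stack restricts on each factor to a multiple of that factor's representation. So a period of the stack is a period of both factors. Conversely, for a common period the implementing unitaries are even, and their product implements $g^k\otimes g'^k$. Choose even contractions $b,b'$ as in \eqref{eq:b}. Formula \eqref{eq:formula}, applied to $b$, $b'$ and $bb'$, shows that the signs multiply.

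For (3), we may stack with a product state by (2), and so assume short-range entanglement. The $\pm\pi$-flux states of \cite{BBR} are obtained by restricting to $\ell_-$ the quasi-adiabatic flow of a symmetric parent Hamiltonian. This flow is $g_\phi$, for the canonical dressing, in the interaction picture with respect to $Q_U$. The two states are therefore $\omega\circ g_{\pm\pi}$ composed with the parity of $U$, which commutes with $\tau$.

It is proved in \cite{BBR} that these states are unitarily equivalent. Hence $n=1$. The index there is the eigenvalue of the square of time reversal on the flux state, which is $\nu$ by Remark~\ref{rmk:kramers}. By \cite{BBR}, periodic band insulators are stably short-range entangled, and their index is $(-1)^{\FKM}$.
\end{proof}

\subsection{Finiteness of the flux period}

The following counting argument adapts the two-color argument which Bravyi, Poulin and Terhal \cite{BPT} used to bound the size of quantum codes.

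\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $N\le n(\omega)$. Then the pure states $\omega_m=\omega\circ g^m$, $0\le m<N$, are mutually inequivalent. We bound $N$.

Let $M$ be a classical register holding a uniformly distributed $m$, and consider the joint state of $M$ and the lattice. Let $E=\{r\le|x|\le R\}$. The $\omega_m$ remain mutually disjoint on the relative commutant of the algebra of a finite region. So, as $R\to\infty$, measurements in $E$ identify $m$ with probability tending to one. They can be taken even, because the states are even. Therefore, for each fixed $r$,
\begin{equation}\label{eq:holevo}
\lim_{R\to\infty}I(M:E)=\log N .
\end{equation}

\emph{Geometry.} Let $P=\{(0,\pm r),(0,\pm R)\}$ and $d=\dist(\cdot,P)$. Split $E$ into two diamonds
\[ A_\pm=\big\{|x_1|\le\tfrac14\min(\pm x_2-r,\,R\mp x_2)\big\} \]
and the two halves $E_\pm=(E\setminus A_+A_-)\cap\{\pm x_1>0\}$. For $X\subset E$, define the finite set
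\[ \widehat X=X\cup\{z:\dist(z,X)<d(z)/8\}. \]
Every $z\in\widehat X$ lies within $d(x)/7\le2|x|/7$ of some $x\in X$. This gives the following facts.
\begin{enumerate}
\item $\widehat A_\pm\subset E\setminus A_\mp$, because $d(x)\le\min(\pm x_2-r,R\mp x_2)$ on $A_\pm$.
\item $\widehat E_-\cap E_+=\emptyset$, because $\dist(z,E_-)\ge z_1\ge d(z)/4$ on $E_+$.
\item On $\widehat A_\pm$ and $\widehat E_-$ we have $|z|\ge r/2$ and $\dist(z,\ell_+)\ge|z|/2$. The same holds on $E_+$ with $\ell_-$ in place of $\ell_+$.
\end{enumerate}

\emph{Upper bound.} Put $\mathsf D(X)=S(X)+S(X\,|\,\widehat X\setminus X)$. By (1), (2) and (E1),
\begin{align*}
I(M:E_-|E_+)&\le S(E_-)-S(E_-|E_+M)\le\mathsf D(E_-),\\
I(M:A_+|E_+E_-)&=S(A_+|E_+E_-)-S(A_+|E_+E_-M)\le\mathsf D(A_+).
\end{align*}
In the same way $I(M:A_-|E_+E_-A_+)\le\mathsf D(A_-)$. By the chain rule,
\begin{equation}\label{eq:chain}
I(M:E)\le I(M:E_+)+\mathsf D(E_-)+\mathsf D(A_+)+\mathsf D(A_-).
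\end{equation}

\emph{Comparison with $\omega$.} Let $Z$ be one of the four regions in (3). By \eqref{eq:two} and (L3), every $\omega_m$ differs from $\omega$ by $O(s^{-\infty})$ on $Z\cap\{|z|\ge s\}$. Apply (E2) with dyadic shells. The entropy of any subset of $Z$, in any $\omega_m$ or in their mixture, differs from its value in $\omega$ by $O(r^{-\infty})$. This error is uniform in $R$ for fixed $N$. So $I(M:E_+)=O(r^{-\infty})$, and up to such errors the other three terms in \eqref{eq:chain} may be evaluated in $\omega$.

In $\omega$, (E3) bounds $\mathsf D(X)$ by the supremum of $I(X:Y)$ over finite $Y$ disjoint from $\widehat X$. For $x\in X$ and $y\notin\widehat X$ we have $|x-y|\ge\frac19\max\{d(x),d(y)\}$. Theorem~\ref{thm:dec} with $p=4$ and $c_0=1/9$ gives $\mathsf D(X)\le C_*$.

Let $R\to\infty$ and then $r\to\infty$ in \eqref{eq:holevo} and \eqref{eq:chain}. We obtain $\log N\le3C_*$. Hence $n(\omega)\le\eu^{3C_*}$.
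\end{proof}

\subsection{The Levin--Stern formula}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
We first work in the upper layer, with the canonical dressing, and drop the arrow. Let $k$ be a period, implemented by $W$, and let $[Q,W]=mW$ with $m\in\Z$. We show that $m=k\sigma$. This is Laughlin's argument, in a form close to \cite{KS20,BCFO}.

Let $\Lambda=[-L,L]^2$ and $V=\{x_1\ge-L\}$. Put $\widetilde Q=Q_\Lambda-K_\Lambda-\omega(Q_\Lambda)$, so that $\widetilde Q\Omega=0$. As $L\to\infty$, the automorphism $g^k$ moves $K_\Lambda^+$ by $o(1)$. Hence
\[ g^k(\widetilde Q)-\widetilde Q=\int_0^{2\pi k}g_\phi\big(\iu[Q_U-K^-,Q_\Lambda-K_\Lambda^-]\big)\,\di\phi+o(1). \]
The terms of $K$ and $K_\Lambda$ are gauge invariant. So the commutator is $Z+o(1)$, where
\[ Z=-\iu[Q_U,K_V]-\iu[K,Q_V]+\iu[K,K_V]. \]
Each commutator here is an absolutely convergent sum over the terms of $K$ and $K_V$. The element $Z$ is almost local near $(-L,0)$, where $g_\phi$ may be replaced by $\bar g_\phi$.

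The derivation of $Z$ is the commutator of those of $Q_U-K$ and $Q_V-K_V$. Both preserve the pure state $\omega$, so $Z\Omega=\omega(Z)\Omega$. Their invariance also gives
\[ \omega(\iu[Q_U,K_V])=\omega(\iu[K,K_V])=\omega(\iu[K,Q_V]). \]
Thus $\omega(Z)=-\sigma/2\pi$, and $\|(\widetilde Q+k\sigma)W^{-1}\Omega\|\to0$. On the other hand $\eu^{\iu\phi\widetilde Q}\to\eu^{\iu\phi Q}$ strongly, as one checks on the vectors $A\Omega$ with $A$ local. Since $W^{-1}\Omega$ has charge $-m$, we conclude that $m=k\sigma$.

For the double, use the dressing $K+\tau(K)$. Its flux insertion is $g_\uparrow\otimes g_\downarrow$, with $\tau g_\uparrow\tau^{-1}=g_\downarrow^{-1}$. The two layers have the same periods. As in Theorem~\ref{thm:index}(2), a period of the double is a period of each layer.

Conversely, let $W$ be as above, and regard it as an element of the weak closure of $\Alg_\uparrow$ in the double. It has parity $(-1)^m$, so it implements $g_\uparrow^k\otimes\theta^m$. Then $W'=TWT^{-1}$ implements $\theta^m\otimes g_\downarrow^{-k}$. Hence the even unitary $\mathsf W=WW'^{-1}\Gamma^m$ implements $g_\uparrow^k\otimes g_\downarrow^k$. Since $TW'T^{-1}=\Gamma W\Gamma=(-1)^mW$,
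\[ T\mathsf WT^{-1}=(-1)^mW'W^{-1}\Gamma^m=(-1)^m\,\mathsf W^{-1}. \]
Take $k=n$.
\end{proof}

\subsection{Protected interfaces}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Use canonical dressings for $\omega,\omega_1,\omega_2$, with one filter adapted to the smallest of the three gaps. Let $k$ be a common period of $\omega_1$ and $\omega_2$.

\emph{The two bulks.} Let $g_+$ be the flow of $Q_U-K^+$ at time $2\pi$ in the first bulk, which inserts flux along the right half-line. By (L2) and (L3), $g_+^k$ and $g^{-k}\bar g^k$ differ by an inner automorphism. So $g_+^k$ is implemented. Put $\gamma_1=g_+^k$ in the first bulk and $\gamma_2=g^k$ in the second. We shall prove that
\begin{equation}\label{eq:prod}
\sgn(\gamma_1)\sgn(\gamma_2)=1 .
\end{equation}
Applied to the trivial interface of $\omega_1$ with itself, \eqref{eq:prod} shows that $\sgn(\gamma_1)=c_{\omega_1}(k)$. So \eqref{eq:prod} implies the theorem.

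Fix a small $\epsilon>0$. For $i=1,2$, let $\chi_i$, $B^{(i)}$ and $b^{(i)}$ be the objects of Lemma~\ref{lem:end} for $\gamma_i$. Then
\begin{equation}\label{eq:bulk}
\|b^{(i)}\chi_i\|\ge1-\epsilon,\qquad
\big\|\big([H_i,b^{(i)}]-b^{(i)}B^{(i)}\big)\chi_i\big\|=\|H_ib^{(i)}\chi_i\|\le\epsilon .
\end{equation}

\emph{A string across the interface.} In the state $\omega$, let $\gamma$ be the flow of $Q_U-K^J$ at time $2\pi k$, with $J=[-L,L)$. Since $K^J$ is summable, $\gamma$ is inner, implemented by a unitary $W\in\Alg$. Scaling $K^J$ to zero joins $\gamma$ to the identity through inner reversible automorphisms. So $\sgn(\gamma)=1$.

Let $\chi=W\Omega$. Split the operator $B$ of \eqref{eq:B} as $B_1+B_2$, according to the sign of $x_1$. Let $b_1$ and $b_2$ be the translates of $b^{(1)}$ and $b^{(2)}$ to the endpoints $p_1=(-L,0)$ and $p_2=(L,0)$.

Now let $L\to\infty$ and view everything from $p_i$. By (L4), $\delta_H$ and $\gamma^{\pm1}$ converge to $\delta_{H_i}$ and $\gamma_i^{\pm1}$ on almost local elements, and $B_i\to B^{(i)}$ in norm. The state $\omega\circ\gamma^{-1}$ of $\chi$ converges weakly to that of $\chi_i$. Even elements localized near different endpoints commute up to $o(1)$.

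\emph{Removing the endpoints.} Put $\Phi=b_1b_2\chi$ and $e_i=[H,b_i]-b_iB_i$. Since $H\chi=-B\chi$,
\[ H\Phi=b_2e_1\chi+b_1e_2\chi+o(1). \]
By \eqref{eq:bulk}, $\|H\Phi\|\le2\epsilon+o(1)$. The positive contractions $b_i^*b_i$ asymptotically commute and have expectation at least $1-2\epsilon-o(1)$ in $\chi$. So $1\ge\|\Phi\|^2\ge1-4\epsilon-o(1)$. The gap of the \emph{interface} now gives a phase $\lambda$ with
\[ \|b_1b_2W\Omega-\lambda\Omega\|\le C\epsilon\qquad\text{for large }L . \]

\emph{Comparing signs.} Let $z_i=b_i\,\tau\gamma^{-1}(b_i)$. Formula \eqref{eq:formula} for $\gamma$ gives
\[ \omega(z_1z_2)=1+O(\sqrt\epsilon)+o(1). \]
The same formula in the two bulks gives $\omega(z_i)=\sgn(\gamma_i)+O(\sqrt\epsilon)+o(1)$. Since $z_i$ is a contraction, it follows that
\[ \|z_i\Omega-\sgn(\gamma_i)\Omega\|=O(\epsilon^{1/4})+o(1). \]
Therefore $\omega(z_1z_2)=\sgn(\gamma_1)\sgn(\gamma_2)+O(\epsilon^{1/4})+o(1)$. Letting $L\to\infty$ and then $\epsilon\to0$ proves \eqref{eq:prod}.
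\end{proof}

\section{Conclusions and perspectives}\label{sec:concl}

For band insulators, time reversal selects a square root of a Berry phase or of a Wess--Zumino amplitude \cite{MT}. For an interacting insulator, the object whose square root matters is the unitary which inserts the smallest invisible flux. The obstruction to this root is an invariant of the phase, is an expectation value by \eqref{eq:formula}, and protects the edge. Anyons change one feature of the familiar picture: the invariant is multiplicative only when it is evaluated at a common period. This is why stacking with a Kane--Mele insulator changes $\nu$ only if $n$ is odd.

Three limitations should be stated. First, the area law is a hypothesis of Theorem~\ref{thm:finite}. It has been derived from the gap for unique ground states of finite planar spin systems \cite{OAI1}, but that statement does not cover fermions or a gap assumed only in infinite volume. Second, our proof of finiteness uses periodicity, although Theorems~\ref{thm:index} and~\ref{thm:LS} do not. It would be interesting to remove this assumption and to bound $n$ explicitly in terms of the gap.

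Third, we prove only the protection half of \eqref{eq:LS}. We do not construct a gapped edge when $\nu=1$. No such converse is expected for general insulators, since anyon statistics alone can obstruct a gapped edge \cite{Lev}. For the doubles of abelian Hall states considered in \cite{LS09}, a microscopic proof of the converse remains open.

\appendix

\section{Locality and entropy estimates}

\subsection*{Locality}
The following are standard consequences of Lieb--Robinson bounds, see \cite{KS20,KS22} and, for fermions, \cite{NSY,BBR}. All estimates are uniform for bounded times and depend only on the decay bounds of the data.

\begin{itemize}
\item[(L1)] A continuous family of interactions $F(t)$ generates automorphisms by $\partial_t\alpha_t=\alpha_t\circ\delta_{F(t)}$. These automorphisms and the filter $\Fil$ act continuously on almost local elements and on interactions, and they preserve confinement. A summable family generates inner automorphisms, with a norm-continuous family of almost local unitaries.
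\item[(L2)] If $F(t)-F'(t)$ is confined to $\Sigma$, then $\alpha_t^{-1}\alpha_t'$ and $\alpha'_t\alpha_t^{-1}$ are generated near $\Sigma$.
\item[(L3)] Let $\alpha$ be generated near $\Sigma$. For even $A\in\Alg_X$,
\[ \|\alpha(A)-A\|\le\|A\|\sum_{x\in X}O(\dist(x,\Sigma)^{-\infty}). \]
If $F$ is confined to $\Sigma'$, then $\alpha(F)-F$ is confined to both $\Sigma$ and $\Sigma'$. It is summable if one of these sets is $\ell_\pm$ and the other lies in $\{\pm x_1\le0\}$.
\item[(L4)] If interactions converge term by term with uniform decay bounds, then their derivations, automorphisms and filters converge on each almost local element.
\item[(L5)] Let $H$ have finite range, and let $O\in\Alg_Z$ be even, with $Z\subset R$. The evolutions of $O$ under $H$ and under the terms of $H$ inside $R$ differ by at most
\[ C\eu^{v|t|}\|O\|\sum_{u\in Z}\eu^{-\mu\dist(u,R^c)}. \]
In a gapped state of $H$, homogeneous $A\in\Alg_X$ and $A'\in\Alg_Y$ satisfy the clustering bound \cite{HK,NS}
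\[ |\omega(AA')-\omega(A)\omega(A')|\le C|X|\,\|A\|\|A'\|\,\eu^{-c\dist(X,Y)} . \]
\end{itemize}

\subsection*{Entropy}
All states considered are even, so they are determined by even observables. Given finitely many regions, choose a Jordan--Wigner transformation which orders them consecutively. The entropy of any consecutive union then equals its tensor-product counterpart. Thus the following facts for ordinary tensor products \cite{OP} apply also to fermions. One of the regions may be a classical register.

\begin{itemize}
\item[(E1)] For disjoint $X,Y,Z$, strong subadditivity and weak monotonicity read
\[ S(X|YZ)\le S(X|Y),\qquad S(X|Y)+S(X|Z)\ge0 . \]
In particular $|S(X|Y)|\le S(X)\le C|X|$.

\item[(E2)] Let $X=X_0\supset X_1\supset\dots\supset X_J=\emptyset$. Suppose that two states differ in norm by at most $\delta_j$ on $X_jY$. Then their values of $S(X|Y)$ differ by at most
\[ C\sum_{j<J}\sqrt{\delta_j}\,|X_j\setminus X_{j+1}| . \]
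To see this, write $S(X|Y)=\sum_jS(X_j\setminus X_{j+1}\,|\,X_{j+1}Y)$. Apply to each term the Alicki--Fannes inequality \cite{Win}, which does not involve the dimension of the conditioning system.

\item[(E3)] In a pure state, for disjoint finite $X,Z$,
\[ S(X)+S(X|Z)\le\sup\{I(X:Y):Y\text{ finite and disjoint from }XZ\}. \]
Indeed, let $Y_j$ increase to the complement of $XZ$. The algebras $\Alg_{XZY_j}$ generate all bounded operators on $\Hi$. So $I(XZ:Y_j)\to2S(XZ)$ by the martingale property of relative entropy \cite{OP}. Therefore
\[ S(X|Y_j)=S(XZ|Y_j)-S(Z|XY_j)\le-S(XZ)+S(Z)+o(1). \]

\item[(E4)] The fidelity $\|\sqrt\varrho\sqrt{\varrho'}\|_1$ of two density matrices is at least $\eu^{-S(\varrho\|\varrho')/2}$, and $S(\omega_{XY}\|\omega_X\otimes\omega_Y)=I(X:Y)$. By Uhlmann's theorem \cite{Uhl}, the fidelity equals $\langle\Omega,V\Omega'\rangle$ for some intertwining contraction $V$, whenever $\Omega$ and $\Omega'$ represent the two states.
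\end{itemize}

\end{document}
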